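\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\GL{{\mathbb{GL}}}
\def\CE{\mathcal{E}}
\def\CH{\mathcal{H}}
\def\CL{\mathcal{L}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\hW{\widehat{\mathcal{W}}}
\def\si{\sigma}
\def\ze{\zeta}
\def\ep{\varepsilon}
\def\diag{\mathrm{diag}}
\def\grad{\mathrm{grad}\,}
\renewcommand{\Re}{\mathrm{Re}}

\title{Convexity properties of the condition number\\ in higher degree
\thanks{Mathematics Subject Classification: 53C23 (Primary), 65H10, 65F35, 15A12 (Secondary).}}
\author{Claude}
\date{Autonomous unpublished manuscript}

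\begin{document}
\maketitle

\begin{abstract}
Beltr\'an, Dedieu, Malajovich and Shub proved that the reciprocal of the least singular value of a matrix is log-convex along condition geodesics, and asked for an analogue for polynomial systems. We extend their theorem to the solution variety in all degrees, for a metric which equals the condition metric in the linear case and is equivalent to it in general (Theorem~\ref{th-1}). We also strengthen the conclusion: the ratio of any unitarily invariant norm to the least singular value is convex along geodesics.

For the condition metric itself we settle the question. On the complex solution variety, self-convexity holds if and only if all the equations are linear (Theorem~\ref{th-2}). Along a minimizing geodesic, the condition number is still bounded by a constant times its larger endpoint value, but for one equation of degree $d$ this constant is at least of order $d^{1/3}$ (Theorem~\ref{th-3}).
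\end{abstract}

\section{Introduction}

Fix integers $1\le n\le m$ and a list of degrees $\mathbf d=(d_1,\dots,d_n)$, ordered so that $d=d_1$ is the largest. Let $\K=\R$ or $\C$. We denote by $\CH$ the space of systems $f=(f_1,\dots,f_n)$, with $f_i\in\K[z_0,\dots,z_m]$ homogeneous of degree $d_i\ge1$. It carries the unitarily invariant Bombieri--Weyl product, for which the monomials $\binom{d_i}{\alpha}^{1/2}z^\alpha$ are orthonormal \cite{BCSS}. The singular values of a matrix with $n$ rows are written $\si_1\ge\dots\ge\si_n$, and $\GL_{n,m}$ is the set of $n\times m$ matrices with $\si_n>0$.

Let $\ze\in\P^m=\P(\K^{m+1})$ be a zero of $f$, represented by a unit vector. We put
\[
M=\diag(d_i^{-1/2})\,Df(\ze),\qquad
\ell_i(z)=\sqrt{d_i}\,\langle z,\ze\rangle^{d_i-1}(Mz)_i,\qquad h=f-\ell .
\]
This is the usual decomposition of $f$ into its linear part at $\ze$ and a remainder. One has
\[
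M\ze=0,\qquad h(\ze)=0,\qquad Dh(\ze)=0,\qquad \|f\|^2=\|M\|_F^2+\|h\|^2,
\]
and any triple $(M,h,\ze)$ satisfying the first three equations comes from a unique $f$. Changing the unit representative of $\ze$ multiplies the rows of $M$ by scalars of modulus one, and does not affect $\ell$ or $h$. The {\bf solution variety} (without its ill-posed points) is
\[
\hW=\{(f,\ze)\in\CH\times\P^m\ :\ f(\ze)=0,\ \si_n(M)>0\},
\]
and $\CW$ is its image in $\P(\CH)\times\P^m$. The {\bf normalized condition number} is
$\mu(f,\ze)=\|f\|/\si_n(M)\ge1$.

We consider two Lipschitz--Riemann structures on $\hW$:
\begin{align}
\|(\dot f,\dot\ze)\|_\kappa^2&=\si_n(M)^{-2}\left(\|\dot f\|^2+\|\dot\ze\|^2\right),\label{eq-cond}\\
\|(\dot f,\dot\ze)\|_s^2&=\si_n(M)^{-2}\left(\|\dot M\|_F^2+\|\dot h\|^2+d\,\|\dot\ze\|^2\right).\label{eq-split}
\end{align}
The derivatives are taken along a path with $\|\ze\|=1$ and $\langle\dot\ze,\ze\rangle=0$. The first is the {\bf condition structure}. We call the second the {\bf split structure}, since it measures the Jacobian, the remainder and the zero separately. When $d=1$ we have $M=f$ and $h=0$, so the two coincide.

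Both structures descend to $\CW$: the norm of a tangent vector is the least norm of its lifts to $\{\|f\|=1\}$. In this way \eqref{eq-cond} becomes $\mu^2$ times the product of the Fubini--Study metrics, which is Shub's condition metric \cite{Shub}. Lengths are denoted by $L_\kappa$ and $L_s$. As in \cite{BDMS2}, a {\bf minimizing geodesic} is a shortest absolutely continuous path, run at unit speed, and a {\bf geodesic} is a path which has this property locally. One says that $\mu^2$ is {\bf self-convex} if $\log\mu$ is convex along all condition geodesics.

Our first result holds in every degree.

\begin{theorem}\label{th-1}
For any split geodesic $t\to(f_t,\ze_t)$ in $\CW$ and any unitarily invariant matrix norm $N$, the maps
\[
t\to\log\mu(f_t,\ze_t)\qquad\text{and}\qquad t\to N(M_t)/\si_n(M_t)
\]
are convex. With $\si_n(M_t)^{-1}$ in place of $\mu$, the same is true for the split geodesics of $\hW$, and for those of any subset of $\hW$ defined by a condition on $(h,\ze)$ alone.
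\end{theorem}

The subset $\{h=0,\ \ze=e_0\}$ is $\GL_{n,m}$ with the metric $\si_n(A)^{-2}\|\dot A\|_F^2$. There, the first assertion is the main theorem of Beltr\'an, Dedieu, Malajovich and Shub \cite[Theorem 1]{BDMS2}, who had treated the case of a simple least singular value in \cite{BDMS1}. The case $d=1$ contains their theorem on the linear solution variety \cite[Theorem 31]{BDMS2}. The second assertion seems to be new already for matrices. It shows, for instance, that the classical condition number $\|A\|_2\|A^\dagger\|_2$ is convex along condition geodesics in $\GL_{n,m}$. (Convexity of such condition numbers along a different family of curves, coming from a group of preconditioners, is proved in \cite{DET}.)

For $d\ge2$, Theorem~\ref{th-1} concerns a modified metric. Whether $\mu^2$ is self-convex for the condition metric itself was asked in \cite{BDMS2}. The question is Problem 4 of Beltr\'an and Shub \cite{BS}, and a positive answer is conjectured in \cite{Mal}. It is taken up again by Criado del Rey \cite{Criado}, who studies the distance to a submanifold in spaces of constant curvature, and by Antonini, Cavalletti and Lerario \cite{ACL}, who approach the condition number through optimal transport. To our knowledge it had not been decided for any $\mathbf d$ with $d\ge2$. Our second result decides it for all $\mathbf d$, and shows that a modification of the metric cannot be avoided.

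\begin{theorem}\label{th-2}
Let $\K=\C$. The following are equivalent:
\begin{enumerate}
\item $\mu^2$ is self-convex in $\CW$,
\item On every minimizing condition geodesic in $\CW$, the maximum of $\mu$ is attained at an endpoint,
\item $d_1=\dots=d_n=1$.
\end{enumerate}
When $d\ge2$, the second property fails in each of the regions $\{\mu>R\}$, $R>0$.
\end{theorem}

It remains to measure this failure. Let $\K=\C$ and $m=n$, and let $K(\mathbf d)\in[1,\infty]$ be the least constant such that
\[
\max_{a\le t\le b}\mu(\gamma(t))\le K(\mathbf d)\,\max\{\mu(\gamma(a)),\mu(\gamma(b))\}
\]
for all minimizing condition geodesics $\gamma:[a,b]\to\CW$.

\begin{theorem}\label{th-3}
The constant $K(\mathbf d)$ is finite for every $\mathbf d$. For one equation of degree $d$ it is at least $c\,d^{1/3}$, where $c>0$ is universal.
\end{theorem}

We do not know whether $K(\mathbf d)$ is bounded by a polynomial in $n$ and $d$.

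\bigskip
\noindent{\bf Motivation:}
For $\K=\C$ and $m=n$, Shub \cite{Shub} showed that a path in $\CW$ can be followed with $O(1+d^{3/2}L_\kappa)$ projective Newton steps. One would like a path which is short in this sense, and which also meets no problem worse conditioned than its endpoints. By Theorems \ref{th-2} and \ref{th-3}, a shortest path may violate the second requirement by a large factor. Theorem~\ref{th-1} shows that the requirement can be met at a moderate cost in length, independent of the numbers of equations and unknowns.

\begin{corollary}\label{cor-1}
Any two points in a connected component of $\CW$ are joined by a path along which $\log\mu$ is convex, and whose condition length is at most $\sqrt{30\,d}$ times their condition distance.
\end{corollary}

\bigskip
\noindent{\bf Outline of the paper}

In {\bf Section 2} we prove a convexity theorem for paths of matrices which minimize an energy (Theorem~\ref{th-energy}). The proof in \cite{BDMS2} computes Hessians on the strata of constant multiplicities and then glues the strata. Ours compares the path with a competitor whose small singular values have been raised, and does not use the results of \cite{BDMS2}.

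In {\bf Section 3} we deduce Theorem~\ref{th-1}, compare the two structures, and obtain Corollary~\ref{cor-1}.

In {\bf Section 4} we use the K\"ahler structure of $\CW$ to compute the second derivative of $\log\mu$ along one well-chosen geodesic. This gives Theorem~\ref{th-2}.

The two bounds of Theorem~\ref{th-3} are proved in {\bf Section 5}.

\section{Convexity in spaces of matrices}

In this section $\langle\cdot,\cdot\rangle$ is the real part of the Frobenius product. Recall that each $\si_i$ is $1$-Lipschitz for the Frobenius norm.

\subsection{Raising the small singular values}

For $X,X'\in\K^{n\times m}$ let
\[
\Delta(X,X')=\|X-X'\|_F^2-\sum_{i=1}^n\left(\si_i(X)-\si_i(X')\right)^2 .
\]
The {\bf gaps} of $X$ are the numbers $\delta_k=\si_k-\si_{k+1}$, $1\le k\le n$, where $\si_{n+1}=0$. Given a singular value decomposition $X=\sum_i\si_iu_iv_i^*$ and a number $s\ge\si_n$, we put
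\[
X^{[s]}=\sum_{i=1}^n\max(\si_i,s)\,u_iv_i^* .
\]
If $X\in\GL_{n,m}$, this matrix does not depend on the decomposition, and it has the same kernel as $X$.

\begin{lemma}\label{lem-gap}
Let $X,X'\in\GL_{n,m}$, $s\ge\si_n(X)$ and $s'\ge\si_n(X')$. Then
\[
0\le\Delta\left(X^{[s]},X'^{[s']}\right)\le\frac{s\,s'}{\si_n(X)\si_n(X')}\,\Delta(X,X').
\]
\end{lemma}

\begin{proof}
We use the summation by parts familiar from proofs of von Neumann's trace inequality. Let $W_k=\sum_{i\le k}u_iv_i^*$, and let primes refer to $X'$. Then $X=\sum_k\delta_kW_k$ and $\sum_i\si_i\si_i'=\sum_{k,l}\delta_k\delta_l'\min(k,l)$, so that
\[
\Delta(X,X')=2\sum_{k,l}\delta_k\delta'_l\left(\min(k,l)-\langle W_k,W_l'\rangle\right).
\]
Each bracket is nonnegative, because $W_k$ and $W_l'$ have operator norm $1$ and trace norms $k$ and $l$. Passing from $X$ to $X^{[s]}$ preserves the $W_k$, does not increase $\delta_k$ for $k<n$, and multiplies $\delta_n$ by $s/\si_n(X)\ge1$. The same applies to $X'$.
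\end{proof}

\begin{lemma}\label{lem-raise}
Let $M:[a,b]\to\GL_{n,m}$ be Lipschitz, $\si(t)=\si_n(M(t))$ and $s(t)=e^{\lambda t+c}$. Assume that $\si<s$ on $]a,b[$, with equality at $a$ and $b$. Then $X(t)=M(t)^{[s(t)]}$ is a Lipschitz path with the same endpoints as $M$, and
\[
\int_a^b\frac{\|\dot X\|_F^2}{s^2}\,dt<\int_a^b\frac{\|\dot M\|_F^2}{\si^2}\,dt .
\]
\end{lemma}

\begin{proof}
Write $\si_i=\si_i(M)$ and $\tau_i=\si_i(X)=\max(\si_i,s)$. These are Lipschitz functions of $t$. Lemma~\ref{lem-gap}, applied to $M(t)$ and $M(t')$, shows that $X$ is Lipschitz. Dividing by $(t-t')^2$ and letting $t'\to t$, we also get
\begin{equation}\label{eq-angular}
\frac1{s^2}\Big(\|\dot X\|_F^2-\sum_i\dot\tau_i^2\Big)\le
\frac1{\si^2}\Big(\|\dot M\|_F^2-\sum_i\dot\si_i^2\Big)\quad\text{a.e.}
\end{equation}

Fix $i$ and consider the open subset $\Omega_i=\{\si_i<s\}$ of $]a,b[$. Almost everywhere outside $\Omega_i$ we have $\dot\tau_i=\dot\si_i$, hence $\dot\tau_i^2/s^2\le\dot\si_i^2/\si^2$. Let $I$ be a component of $\Omega_i$. The function $\log\si_i$ agrees with the affine function $\log s$ at both ends of $I$, and differs from it inside. Its derivative therefore has mean $\lambda$ on $I$ and is not a.e.\ constant. By the Cauchy--Schwarz inequality,
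\[
\int_I\frac{\dot\tau_i^2}{s^2}=\int_I\lambda^2<\int_I\frac{\dot\si_i^2}{\si_i^2}\le\int_I\frac{\dot\si_i^2}{\si^2}.
\]
Thus $\int_a^b\dot\tau_i^2/s^2\le\int_a^b\dot\si_i^2/\si^2$ for all $i$, and the inequality is strict for $i=n$. Add these inequalities to the integral of \eqref{eq-angular}.
\end{proof}

\subsection{Minimizers of the energy}

Let $p,q\ge0$ be bounded measurable functions on $[a,b]$. The {\bf energy} of a Lipschitz path $X$ in $\GL_{n,m}$ is
\[
\CE(X)=\int_a^b\frac{\|\dot X\|_F^2+p\,\|X\|_F^2+q}{\si_n(X)^2}\,dt .
\]

A function on $\R^n$ is {\bf absolutely symmetric} if it is invariant under permutations and sign changes of the coordinates. We need two classical facts, due to von Neumann and to Lewis; see \cite{Lewis}. First, any unitarily invariant norm has the form $N(X)=\Phi(\si_1(X),\dots,\si_n(X))$, with $\Phi$ an absolutely symmetric norm. Second, if $\varphi$ is convex, differentiable and absolutely symmetric, then $F(X)=\varphi(\si_1(X),\dots,\si_n(X))$ is convex and differentiable, and
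\begin{equation}\label{eq-lewis}
\grad F\Big(\sum_i\si_iu_iv_i^*\Big)=\sum_i\partial_i\varphi(\si_1,\dots,\si_n)\,u_iv_i^* .
\end{equation}

\begin{theorem}\label{th-energy}
Let $M:[a,b]\to\GL_{n,m}$ be Lipschitz. Assume that $\CE(M)\le\CE(X)$ for every Lipschitz path $X$ with the same endpoints and with $\ker X(t)=\ker M(t)$ for all $t$. Then $-\log\si_n(M)$ is convex on $[a,b]$, and so is $N(M)/\si_n(M)$ for every unitarily invariant norm $N$.
\end{theorem}

\begin{proof}
Let $\si=\si_n(M)$ and $u=\log\si$. If $u$ is not concave, there is a subinterval in whose interior $u$ lies strictly below its chord $\log s$. Replace $M$ on this subinterval by the path $X$ of Lemma~\ref{lem-raise}. Since $\si_n(X)=s$, the first term of the energy decreases strictly. The other two do not increase, because $\max(\si_i,s)/s\le\si_i/\si$ and $s\ge\si$. This contradicts the hypothesis, so $u$ is concave.

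For the second assertion we put $B=M/\si$, so that $\si_n(B)=1$, and we regularize $N$. Given $\delta>0$, let $\varphi$ be the convolution of
\[
x\to\Phi\left(\max(|x_1|,1+2\delta),\dots,\max(|x_n|,1+2\delta)\right)
\]
with a smooth radial probability density supported in the ball of radius $\delta$. Since $\Phi$ is nondecreasing in each $|x_i|$, the displayed function is convex and Lipschitz. Hence $\varphi$ is smooth, convex and absolutely symmetric, with bounded first and second derivatives. Moreover $x_i\partial_i\varphi(x)\ge0$, and $\partial_i\varphi(x)=0$ when $|x_i|\le1+\delta$.

Let $F$ be the associated matrix function. For large $C$, both $\varphi$ and $C\|x\|^2-\varphi$ are convex. Then $F$ and $C\|X\|_F^2-F$ are convex, so $\grad F$ is Lipschitz. The path $Y=\grad F(B)$ is therefore Lipschitz. By \eqref{eq-lewis} and the monotonicity of $\grad F$,
\[
\langle Y,B\rangle\ge0,\qquad\langle\dot Y,\dot B\rangle\ge0\quad\text{a.e.}
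\]

Let $\chi\ge0$ be smooth with compact support in $]a,b[$, and let $B_\ep=B+\ep\chi Y$. By \eqref{eq-lewis}, this perturbation keeps the singular vectors and moves only the singular values larger than $1+\delta$. For small $|\ep|$, the path $\si B_\ep$ is thus an admissible competitor with least singular value $\si$, and
\[
\CE(\si B_\ep)=\int_a^b\left(\|\dot B_\ep+\dot uB_\ep\|_F^2+p\|B_\ep\|_F^2+q\si^{-2}\right)dt .
\]
The derivative at $\ep=0$ vanishes. With $\psi=\chi\langle Y,B\rangle\ge0$, this reads
\[
\int_a^b\left(\dot\chi\,\frac{d}{dt}F(B)+\chi\langle\dot Y,\dot B\rangle+\dot u\dot\psi+(\dot u^2+p)\psi\right)dt=0 .
\]
As $u$ is concave, $\int\dot u\dot\psi\ge0$. It follows that $\int\dot\chi\,\frac d{dt}F(B)\le0$ for all such $\chi$, which means that $F(B)$ is convex. When $\delta\to0$, $F(B)$ tends pointwise to $N(B)$.
\end{proof}

\begin{remark}
The second assertion cannot be improved to log-convexity. Since $\Delta\ge0$, the map $A\to(\si_1,\si_2)$ from $\GL_{2,2}$ to the hyperbolic half-plane does not increase lengths. Hence $\diag(\tanh t,1/\cosh t)$, $t\ge1$, is a condition geodesic. Along it, $\si_1/\si_2=\sinh t$.
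\end{remark}

\section{The split structure on the solution variety}

\subsection{Proof of Theorem \ref{th-1}}

Convexity is a local property, so we may assume that the geodesic is minimizing on $[a,b]$. It has unit speed. By the Cauchy--Schwarz inequality, it then minimizes the integral of the squared speed among paths on $[a,b]$ with the same endpoints.

Consider first $\hW$, or a subset defined by a condition on $(h,\ze)$. Choose unit representatives with $\langle\dot\ze_t,\ze_t\rangle=0$. The path $(M_t,h_t,\ze_t)$ is Lipschitz. Let $X_t\in\GL_{n,m+1}$ be a Lipschitz path with the same endpoints and kernels as $M_t$. Then $X_t\ze_t=0$, so $(X_t,h_t,\ze_t)$ defines a competitor in the same subset. The integral of its squared speed is $\CE(X)$, with $p=0$ and $q=\|\dot h\|^2+d\|\dot\ze\|^2$. Theorem~\ref{th-energy} applies.

A geodesic in $\CW$ has a lift to $\{\|f\|=1\}$ with the same speed, namely its horizontal lift. Along it $\mu=\si_n(M)^{-1}$. A competitor $(X,h,\ze)$ need not have norm one. For $w=(X,h)$ we have $\|\frac d{dt}(w/\|w\|)\|\le\|\dot w\|/\|w\|$, so the squared split speed of its image in $\CW$ is at most
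\begin{equation}\label{eq-speed}
\frac{\|\dot X\|_F^2+\|\dot h\|^2+d\left(\|X\|_F^2+\|h\|^2\right)\|\dot\ze\|^2}{\si_n(X)^2}.
\end{equation}
Equality holds for $X=M$. Theorem~\ref{th-energy} applies again, now with $p=d\|\dot\ze\|^2$ and $q=\|\dot h\|^2+d\|h\|^2\|\dot\ze\|^2$. \qed

\subsection{Comparison with the condition structure}

Up to universal constants, passing to the split structure amounts to giving the weight $d$ to the motion of the zero.

\begin{proposition}\label{prop-compare}
At a point of $\hW$ with $\|f\|=1$,
\[
\tfrac15\left(\|\dot f\|^2+d\|\dot\ze\|^2\right)\le\|\dot M\|_F^2+\|\dot h\|^2+d\|\dot\ze\|^2\le6\left(\|\dot f\|^2+d\|\dot\ze\|^2\right).
\]
Consequently $L_\kappa\le\sqrt5\,L_s$ and $L_s\le\sqrt{6d}\,L_\kappa$ for every path in $\CW$.
\end{proposition}

\begin{proof}
By unitary invariance we take $\ze=e_0$ and $\dot\ze=(0,v)$. Then $M=(0\ \ A)$ and $\dot M=(-Av\ \ \dot A)$. Write $z=(z_0,y)$. Every $g\in\CH$ is the orthogonal sum of its parts $g^{(0)}$, $g^{(1)}$, $g^{(2)}$ of degree $0$, $1$ and at least $2$ in $y$. Denoting the rows of $A$ by $A_i$, we have
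\[
\dot\ell_i=\sqrt{d_i}\left(-(A_iv)z_0^{d_i}+z_0^{d_i-1}\dot A_iy+(d_i-1)z_0^{d_i-2}\langle y,v\rangle A_iy\right).
\]
Therefore $\|\dot\ell^{(0)}\|^2=\sum_i d_i|A_iv|^2$, $\|\dot\ell^{(1)}\|=\|\dot A\|_F$, and
\begin{equation}\label{eq-l2}
\|\dot\ell^{(2)}\|^2=\sum_i(d_i-1)\left(\|A_i\|^2\|v\|^2+|A_iv|^2\right)\le2d\,\|\ell\|^2\|v\|^2 .
\end{equation}
In particular
\[
\|\dot M\|_F^2\le\|\dot\ell\|^2\le\|\dot M\|_F^2+3d\|v\|^2 .
\]
The left inequality of the proposition now follows from $\|\dot f\|^2\le\frac43\|\dot\ell\|^2+4\|\dot h\|^2$.

Differentiating $h(\ze)=0$ gives $\dot h^{(0)}=0$. To bound $\dot h^{(1)}$, let $\ell'$ be any system of degree exactly $1$ in $y$, and extend it to a smooth path of linear parts at $\ze_t$. Differentiating $\langle h,\ell'\rangle=0$ and applying \eqref{eq-l2} to $\ell'$, we get $|\langle\dot h,\ell'\rangle|\le\sqrt{2d}\,\|h\|\|\ell'\|\|v\|$. Thus $\|\dot h^{(1)}\|^2\le2d\|h\|^2\|v\|^2$. The system $w=\dot\ell^{(2)}-\dot h^{(1)}$ then satisfies $\|w\|^2\le2d\|v\|^2$, and in $\CH\times\CH$
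\[
(\dot\ell,\dot h)=\left(\dot f^{(0)}+\dot f^{(1)},\ \dot f^{(2)}\right)+(w,-w).
\]
Hence
\[
\|\dot M\|_F^2+\|\dot h\|^2\le\left(\|\dot f\|+2\sqrt d\,\|v\|\right)^2\le5\left(\|\dot f\|^2+d\|v\|^2\right),
\]
which gives the right inequality. Both inequalities pass to $\CW$ by minimizing over the lifts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
Since $\si_n$ is $1$-Lipschitz, any path in $\CW$ satisfies
\begin{equation}\label{eq-loglip}
\Big|\frac d{dt}\log\mu\Big|\le\|(\dot f,\dot\ze)\|_s\quad\text{a.e.}
\end{equation}
The sets $\{\mu\le R\}$ are compact. So each component of $\CW$ is a complete, locally compact path metric space for the split structure, and also for the condition structure by Proposition~\ref{prop-compare}. In such a space any two points are joined by a minimizing geodesic (Hopf--Rinow, see \cite[Chapter 1]{Gromov}). Take a minimizing split geodesic $\gamma$. Theorem~\ref{th-1} gives the convexity, and for any path $\gamma'$ with the same endpoints
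\[
L_\kappa(\gamma)\le\sqrt5\,L_s(\gamma)\le\sqrt5\,L_s(\gamma')\le\sqrt{30d}\,L_\kappa(\gamma').\qedhere
\]
\end{proof}

\section{Self-convexity in the condition structure}

From now on $\K=\C$. With the product of the Fubini--Study metrics, $\CW$ is a K\"ahler manifold, being a complex submanifold of $\P(\CH)\times\P^m$. We shall look at a geodesic which starts by turning around the set of ill-posed pairs.

\subsection{A Hessian on a K\"ahler manifold}

Let $g$ be a K\"ahler metric with complex structure $J$. The {\bf Levi form} of a smooth function $u$ is
\[
\CL u(X)=D^2u(X,X)+D^2u(JX,JX).
\]
It equals the Laplacian at $0$ of the restriction of $u$ to any holomorphic disc with derivative $X$ at $0$.

\begin{lemma}\label{lem-kahler}
Let $\rho>0$ be smooth, $u=\log\rho$, $\Gamma=\|\grad\rho\|^2$ and $X=\grad\rho(p)$. Let $\gamma$ be the affinely parametrized geodesic of $\rho^{-2}g$ with $\gamma(0)=p$ and $\dot\gamma(0)=JX$. Then $(u\circ\gamma)'(0)=0$ and
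\[
(u\circ\gamma)''(0)=\CL u(X)-\frac{X(\Gamma)}{2\rho}.
\]
\end{lemma}

\begin{proof}
The first derivative vanishes because $JX\perp X$. The Hessian of $u$ for the conformal metric $e^{-2u}g$ is $D^2u+2\,du\otimes du-\|\grad u\|^2g$. Thus
\[
(u\circ\gamma)''(0)=D^2u(JX,JX)-\Gamma^2/\rho^2 .
\]
Since $D^2\rho(X,X)=X(\Gamma)/2$, we also have $D^2u(X,X)=X(\Gamma)/(2\rho)-\Gamma^2/\rho^2$. Now substitute $D^2u(JX,JX)=\CL u(X)-D^2u(X,X)$.
\end{proof}

\subsection{A totally geodesic submanifold}

Assume that $d\ge2$, and put $\rho=1/\mu$. The binary forms
\[
\ep_j=\binom dj^{1/2}z_0^{d-j}z_1^j,\qquad0\le j\le d,
\]
are orthonormal. We identify them with the systems $(\ep_j,0,\dots,0)$. For small $a>0$, let $p_a=(f,e_0)$ be given by
\begin{equation}\label{eq-point}
f_1=a\,\ep_1+b\,\ep_2,\qquad f_i=2a\sqrt{d_i}\,z_0^{d_i-1}z_i\quad(2\le i\le n),
\end{equation}
where $b=\sqrt{1-(4n-3)a^2}$. Then $\|f\|=1$, and the singular values of $M$ are $2a,\dots,2a,a$. The least one is simple, so $\rho$ is smooth near $p_a$, and $\rho(p_a)=a$.

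Let $\Lambda=\diag(\lambda_0,\dots,\lambda_m)$ be unitary, with $\lambda_0=\lambda_1=1$. The maps
\[
(f,\ze)\to\left((\lambda_if_i\circ\Lambda^{-1})_{1\le i\le n},\ \Lambda\ze\right)
\]
form a compact group of holomorphic isometries of $\CW$ which preserve $\rho$. Near $p_a$, their fixed points are the pairs of the form
\[
f_1=f_1(z_0,z_1),\qquad f_i=z_i\,g_i(z_0,z_1)\quad(i\ge2),\qquad\ze=(1:x:0:\dots:0).
\]
They form a K\"ahler submanifold $\CS$. As a fixed point set of isometries, $\CS$ is totally geodesic for the condition structure.

On $\CS$ the rows of $M$ are orthogonal, and near $p_a$ the first one is the shortest. Euler's identity gives $\partial_0f_1(1,x)=-x\,\partial_1f_1(1,x)$, whence
\begin{equation}\label{eq-rho}
\rho=\frac{|\partial_1f_1(1,x)|}{\sqrt d\,\|f\|\,(1+|x|^2)^{(d-2)/2}} .
\end{equation}

\subsection{Proof of Theorem \ref{th-2}}

If $d=1$ the two structures coincide, so 3 implies 1 by Theorem~\ref{th-1}. (This is the projective form of \cite[Theorem 31]{BDMS2}.) Clearly 1 implies 2. We assume $d\ge2$ and disprove 2, by applying Lemma~\ref{lem-kahler} in $\CS$ at $p_a$.

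\medskip\noindent{\bf 1. The gradient.}
Consider any point of $\CS$ near $p_a$ with $x=0$, $\|f\|=1$ and $f_1=a\ep_1+b\ep_2+\cdots$, where $a>0$ and $b$ is real. Put
\[
c=\sqrt{2(d-1)},\qquad P=1+da^2,\qquad v=cb/P .
\]
The tangent vectors are the pairs $(\dot f,\dot x)$, with $\dot f$ of the form prescribed by $\CS$, such that
\[
\dot f=\xi-\sqrt d\,a\,\dot x\,\ep_0,\qquad\xi\perp\ep_0,\quad\xi\perp f .
\]
The squared norm of such a vector is $\|\xi\|^2+P|\dot x|^2$. By \eqref{eq-rho}, the derivative of $\rho$ in its direction is $\Re\left(\langle\xi,\ep_1\rangle+cb\,\dot x\right)$. So $X=\grad\rho$ is given by $\xi=\ep_1-af$ and $\dot x=v$, and
\begin{equation}\label{eq-Gamma}
\Gamma=1-a^2+\frac{c^2b^2}{1+da^2}=1-a^2+Pv^2 .
\end{equation}

\medskip\noindent{\bf 2. The derivative of $\Gamma$.}
Take a curve of real pairs $(f_t,\ze_t)$ in $\CS$, with $\|f_t\|=1$, which is tangent to $X$ at $p_a$. Let $R_t$ be the rotation of the plane $(z_0,z_1)$ with $R_te_0=\ze_t$. By invariance, $\Gamma$ takes the same value at $(f_t,\ze_t)$ and at $(f_t\circ R_t,e_0)$, where \eqref{eq-Gamma} applies. At $t=0$,
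\[
\frac d{dt}(f_t\circ R_t)=\dot f+v\,\Theta f,\qquad\Theta=z_0\partial_1-z_1\partial_0 .
\]
Now $\Theta\ep_1=\sqrt d\,\ep_0-c\,\ep_2$ and $\Theta\ep_2=c\,\ep_1-\sqrt{3(d-2)}\,\ep_3$, the last term being absent if $d=2$. The coefficients of $\ep_1$ and $\ep_2$ thus vary at the rates
\[
\dot a=1-a^2+cbv=\Gamma,\qquad\dot b=-ab-cav .
\]
From \eqref{eq-Gamma}, $\partial\Gamma/\partial a=-2a(1+dv^2)$ and $\partial\Gamma/\partial b=2cv$. Hence
\begin{equation}\label{eq-XGamma}
-\frac{X(\Gamma)}{2a}=(1+dv^2)\,\Gamma+\left(P+2(d-1)\right)v^2 .
\end{equation}

\medskip\noindent{\bf 3. The Levi form.}
Along a holomorphic disc, the logarithm of the numerator in \eqref{eq-rho} is harmonic. If the disc is tangent to $X$, the Laplacians of $\log\|f\|$ and of $\frac12\log(1+|x|^2)$ at $0$ are $2\|\dot f\|^2=2(\Gamma-v^2)$ and $2v^2$. Therefore
\begin{equation}\label{eq-Levi}
\CL u(X)=-2\Gamma-2(d-3)v^2 .
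\end{equation}

\medskip
Adding \eqref{eq-XGamma} and \eqref{eq-Levi}, we find along the geodesic $\gamma$ of Lemma~\ref{lem-kahler} that $(\log\mu\circ\gamma)'(0)=0$ and
\[
(\log\mu\circ\gamma)''(0)=-(dv^2-1)\,\Gamma-(P+4)\,v^2 .
\]
When $a\to0$ in \eqref{eq-point}, $v^2$ tends to $2(d-1)\ge2$. So for all small $a$ this second derivative is negative, and $\mu\circ\gamma$ has a strict local maximum at $0$, equal to $1/a$.

Since $\CS$ is totally geodesic, $\gamma$ is a geodesic of the condition structure of $\CW$, which is smooth near $p_a$. A short arc of $\gamma$ around $0$, run at unit speed, is therefore a minimizing condition geodesic. On it, $\mu$ is larger at the midpoint than at both ends. \qed

\section{Proof of Theorem \ref{th-3}}

\subsection{The upper bound}

The scheme is the one used by Gehring and Osgood \cite{GO} for quasihyperbolic geodesics in uniform domains: a logarithmic bound on the distance rules out long excursions. In this subsection, $C$ denotes constants which depend only on $\mathbf d$.

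Let $1/s$ be the larger endpoint value of $\mu$ on a minimizing condition geodesic. Any point where $\mu>1/s$ lies on a subarc $\gamma$ along which $\mu\ge1/s$, with equality at both ends. Let $L=L_s(\gamma)$. By \eqref{eq-loglip}, $\mu\le e^{L}/s$ on $\gamma$, so it suffices to prove that $L\le C$.

Equip the compact connected manifold $\CV=\{(f,\ze):\|f\|=1,\ f(\ze)=0\}$ with the Riemannian metric $\|\dot M\|_F^2+\|\dot h\|^2+d\|\dot\ze\|^2$. The horizontal lift of $\gamma$ to $\CV$ has length at most $sL$. Join its endpoints by a shortest path $(M_t,h_t,\ze_t)$, $0\le t\le1$, in $\CV$, with $\langle\dot\ze_t,\ze_t\rangle=0$. The length $R$ of this path satisfies $0<R\le\min(sL,C)$.

Write polar decompositions $M_0=P_0U_0$ and $M_1=P_1V$. Here $P_j=(M_jM_j^*)^{1/2}$ has spectrum in $[s,1]$, and $U_0$, $V$ have orthonormal rows. Define $U_t$ by $\dot U_t=-U_t\dot\ze_t\ze_t^*$. Then $U_t\ze_t=0$, $U_tU_t^*=I$ and $\|\dot U_t\|_F\le\|\dot\ze_t\|$. The inequality of Araki and Yamagami \cite{AY},
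\[
\|(XX^*)^{1/2}-(YY^*)^{1/2}\|_F\le\sqrt2\,\|X-Y\|_F,
\]
gives $\|P_0-P_1\|_F\le\sqrt2R$. Hence
\[
\|P_1(V-U_1)\|_F\le\|M_1-M_0\|_F+\|P_0(U_0-U_1)\|_F+\|P_0-P_1\|_F\le4R .
\]
Since $m=n$, the matrices $U_1$ and $V$ have the same kernel $\C\ze_1$. So $V=e^{iH}U_1$, with $H$ Hermitian and of spectrum in $[-\pi,\pi]$. As $|\theta|\le\frac\pi2|e^{i\theta}-1|$ on that interval,
\[
\|P_1H\|_F\le\tfrac\pi2\|P_1(e^{iH}-I)\|_F\le2\pi R .
\]

We now join the endpoints of $\gamma$ by five arcs $(X,h,\ze)$, each with $0\le t\le1$:
\[
\begin{array}{ll}
X=(P_0+tRI)U_0,&(h,\ze)=(h_0,\ze_0),\\
X=(P_0+RI)U_t,&(h,\ze)=(h_t,\ze_t),\\
X=((1-t)P_0+tP_1+RI)U_1,\quad&(h,\ze)=(h_1,\ze_1),\\
X=(P_1+RI)e^{itH}U_1,&(h,\ze)=(h_1,\ze_1),\\
X=(P_1+(1-t)RI)V,&(h,\ze)=(h_1,\ze_1).
\end{array}
\]
Their split lengths in $\CW$ are estimated by \eqref{eq-speed}. The first and the last have length at most $\sqrt n\log(1+R/s)$. On the other three, $\si_n(X)\ge R$ and $\|X\|_F\le C$, and the square root of the numerator of \eqref{eq-speed} has integral at most $CR$. Their lengths are thus at most $C$. Since $\gamma$ minimizes $L_\kappa$, Proposition~\ref{prop-compare} yields
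\[
L\le\sqrt{30d}\left(C+2\sqrt n\log(1+L)\right).
\]
This bounds $L$ in terms of $\mathbf d$, and so $K(\mathbf d)<\infty$.

\subsection{The lower bound}

Let $n=m=1$ and $\eta=d^{-1/3}$. As $K\ge1$, we may assume that $d$ is large. In this subsection all constants, including those implied by $O(\cdot)$, are independent of $d$. We construct a curve which passes through an ill-posed pair, and show that a minimizing geodesic with the same endpoints must follow it within $O(\eta)$.

\medskip\noindent{\bf 1. Rescaling.}
Write $\ze=(1:x/\sqrt d)$, $\omega=1+|x|^2/d$ and $f[x]=f(1,x/\sqrt d)$, and let $f'[x]$ be the derivative in $x$. Then $f[x]=\langle f,E(x)\rangle$, where
\[
E(x)=\sum_{j=0}^d\binom dj^{1/2}d^{-j/2}\,\bar x^j\ep_j,\qquad\|E(x)\|=\omega^{d/2}\ge1 .
\]
Because $\binom djd^{-j}\le1/j!$, the map $E$ and its derivatives of any fixed order are $O(1)$ on $|x|\le1$. The same is then true of the orthogonal projection $Q(x)$ onto the line $\C E(x)$. Formula \eqref{eq-rho}, which for $n=m=1$ is valid on the whole chart, becomes
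\begin{equation}\label{eq-mu1}
\mu=\|f\|\,\omega^{(d-2)/2}/|f'[x]| ,
\end{equation}
and $1\le\omega^{(d-2)/2}\le\sqrt e$ for $|x|\le1$.

Along a path with $f[x]=0$, put $\xi=\dot f-Q\dot f$. From $\dot f[x]=-f'[x]\dot x$ we get $\|Q\dot f\|=\|f\||\dot x|/(\mu\omega)$. Also $\|\dot\ze\|=|\dot x|/(\sqrt d\,\omega)$. The squared condition speed in $\CW$ is therefore at most
\begin{equation}\label{eq-speed1}
\frac{|\dot x|^2}{\omega^2}\left(1+\frac{\mu^2}d\right)+\mu^2\frac{\|\xi\|^2}{\|f\|^2},
\end{equation}
with equality when $\langle\dot f,f\rangle=0$.

Following Kato \cite[II.4.2]{Kato}, we introduce the skew-Hermitian operator
\[
\Omega(x,\dot x)=\dot QQ-Q\dot Q,
\]
which satisfies $\dot Q=\Omega Q-Q\Omega$. It is real linear in $\dot x$, and its coefficients are bounded and Lipschitz on $|x|\le1$, uniformly in $d$. Differentiating $Qf=0$ gives $Q\dot f=\Omega f$, that is
\begin{equation}\label{eq-kato}
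\dot f=\Omega(x,\dot x)f+\xi .
\end{equation}

\medskip\noindent{\bf 2. The endpoints.}
For real $r\in[-1,1]$, let $g_r$ and $k_r$ be the solutions of $dw/dr=\Omega(r,1)w$ with $g_0=\ep_2$ and $k_0=\ep_1$. They have real coefficients and are orthonormal. Since $Qw$ solves the same equation as $w$, we have $g_r[r]=k_r[r]=0$.

The real functions $\alpha(r)=g_r'[r]$ and $\beta(r)=k_r'[r]$ have first and second derivatives $O(1)$. Moreover $\alpha(0)=0$ and $\beta(0)=1$. At $r=0$ the form $dg_r/dr$ belongs to $\C\ep_0$, so that $\alpha'(0)=\ep_2''[0]=\sqrt{2(d-1)/d}\ge1$. Hence there is $T\in\,]0,1/4]$, independent of $d$, such that
\[
|\alpha(r)|\ge|r|/2\quad\text{and}\quad\beta(r)\ge1/2\qquad\text{for }|r|\le T .
\]
Our endpoints $p_\pm$ are the pairs $f=g_{\pm T}$, $x=\pm T$. By \eqref{eq-mu1}, $\mu(p_\pm)=O(1)$.

\medskip\noindent{\bf 3. A short path.}
Join $p_-$ to $p_+$ by
\[
f_r=g_r+i\eta\,(T^2-r^2)\,k_r,\qquad x=r\in[-T,T].
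\]
Here $1\le\|f_r\|\le2$, $\xi=-2i\eta r\,k_r$, and $|f_r'[r]|^2=\alpha^2+\eta^2(T^2-r^2)^2\beta^2$. The last quantity is at least a constant times $r^2+\eta^2$, so $\mu^2\le C/(r^2+\eta^2)$. By \eqref{eq-speed1}, the condition length of this path is at most
\[
\int_{-T}^T\left(1+\frac{C}{2}\,\frac{d^{-1}+4\eta^2r^2}{r^2+\eta^2}\right)dr
=2T+O\left(\frac1{d\eta}+\eta^2\right)=2T+O(\eta^2).
\]

\medskip\noindent{\bf 4. The minimizing geodesics.}
Let $(f_t,x_t)$ be a minimizing condition geodesic from $p_-$ to $p_+$. One exists, as we saw in the proof of Corollary~\ref{cor-1}. Lift it so that it starts at $g_{-T}$, with $\|f\|=1$ and $\langle\dot f,f\rangle=0$. Its length is at most $2T+O(\eta^2)$, and its speed is at least $|\dot x|/\omega$. Reaching $|x|=1$ would cost at least $(1-T)/(1+1/d)$, so for large $d$ it stays in $|x|<1$.

Write $x=r+iy$. Since $\mu\ge1$ and $1\le\omega\le1+1/d$, the equality case of \eqref{eq-speed1} gives
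\[
\int\left(\dot r^2+\dot y^2+\|\xi\|^2\right)^{1/2}dt\le2T+O(\eta^2).
\]
By Minkowski's inequality,
\[
\Big(\int|\dot r|\Big)^2+\Big(\int|\dot y|\Big)^2+\Big(\int\|\xi\|\Big)^2\le4T^2+O(\eta^2).
\]
As $\int|\dot r|\ge2T$, we conclude that $\int|\dot y|$, $\int\|\xi\|$ and $\max|y|$ are $O(\eta)$, while $\int|\dot r|=O(1)$.

The difference $w_t=f_t-g_{r(t)}$ vanishes initially, and by \eqref{eq-kato}
\[
\dot w=\Omega(x,\dot x)w+\xi+\left(\Omega(x,\dot x)-\Omega(r,\dot r)\right)g_r .
\]
Since $\Omega$ is skew-Hermitian, $\frac d{dt}\|w\|\le\|\xi\|+C(|\dot y|+|y||\dot r|)$ almost everywhere. Thus $\|w\|=O(\eta)$ along the whole geodesic.

At some time $r=0$. At that time $f=\ep_2+O(\eta)$ and $x=O(\eta)$, so that $f'[x]=O(\eta)$. By \eqref{eq-mu1}, $\mu$ is then at least a constant times $\eta^{-1}=d^{1/3}$. Since $\mu(p_\pm)=O(1)$, Theorem~\ref{th-3} is proved. \qed

\end{document}
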